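\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{byproduct}{Byproduct}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\Ex}{\operatorname{Ex}^\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\EE}{\mathbb E}
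\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bS}{\mathbf S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bO}{\mathbf O}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Braiding on categorical representations]{Braiding on categorical representations of general linear groups:\\ averaging and coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the monodromic categorical representations of the groups $\GL_n$, for all $n$, form an $\EE_2$-monoidal $(\infty,2)$-category. The tensor product is parabolic induction, and the braiding is the intertwining functor between opposite parabolic subgroups. The result holds for every motivic six functor formalism, without assumptions on coefficients, orientations or weights. It yields coherent braidings on parabolic, monodromic, modular and spectral Hecke categories, and on complexes of singular Soergel bimodules.

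The proof rests on a general twisting theorem. It produces a braided monoidal $(\infty,2)$-category from a symmetric monoidal one and a system of reflective subcategories of its morphism categories. All hypotheses on these subcategories are properties, so no higher homotopy has to be chosen. We also show that some restriction on the representations is necessary: the intertwiner is not invertible for the regular representation of $\GL_1$.
\end{abstract}

\maketitle

\section{Introduction}

Joyal and Street \cite{JS} showed that the complex representations of the finite groups $\GL_n(\mathbb F_q)$ form a braided monoidal category. Its data are as follows:
\begin{enumerate}
\item The objects are representations of $\GL_n(\mathbb F_q)$ for $n\in\mathbb N_0$.
\item The morphisms are equivariant linear maps.
\item The tensor product is parabolic induction.
\item The braiding averages over the unipotent radical of the opposite parabolic.
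\end{enumerate}
The $n$th tensor power of the trivial representation of $\GL_1$ is the space of functions on the flag variety, and its endomorphisms form the Hecke algebra. These powers thus span the braided category of Hecke algebras, which underlies the quantum link invariants of type A.

This subcategory has been categorified by complexes of Soergel bimodules. Liu, Mazel-Gee, Reutter, Stroppel and Wedrich \cite{LMRSW} constructed a coherent braiding by obstruction theory, and Stroppel and Wedrich \cite{SW} described naturality data for it in a diagrammatic model. Both approaches start from an additive category of Bott--Samelson bimodules and lift structure to complexes by vanishing arguments. Here we construct the braiding directly on categorical representations, where no such additive category need exist.

\subsection{A braided monoidal 2-category from categorical representations}

Let $D$ be a sheaf theory on varieties in the sense of Definition~\ref{def:sheaf}. Examples are \'etale sheaves, sheaves of spectra on real or complex points, motives with arbitrary coefficients, and motivic spectra. A \emph{categorical representation} of $\GL_n$ is a module category over $D(\GL_n)$ with its convolution product. We fix an admissible set of characters of $\GL_1$, for instance the trivial character alone or the set of Kummer sheaves. A categorical representation is \emph{monodromic} if it can be built from the corresponding principal series by colimits and tensors, see Definition~\ref{def:monodromic}.

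\begin{maintheorem}[Monoidality and Braiding]
For every sheaf theory $D$ and every admissible set of characters, there is an $\EE_2$-monoidal $(\infty,2)$-category $\bH$ with the following data:
\begin{enumerate}
\item The objects are the monodromic categorical representations of $\GL_n$, $n\in\mathbb N_0$.
\item The morphism categories consist of all equivariant colimit-preserving functors. They vanish between different values of $n$.
\item The tensor product is parabolic induction,
\[
\cC\boxtimes\cC'=(\cC\otimes\cC')\otimes_{D(\GL_m)\otimes D(\GL_n)}D(U\backslash\GL_{m+n}),
\]
where $U$ is the unipotent radical of the standard parabolic of type $(m,n)$.
\item The braiding is induced by the Radon transform
\[
D(U\backslash\GL_{m+n})\longrightarrow D(U^-\backslash\GL_{m+n}),
\]
where $U^-$ is opposite to $U$.
\end{enumerate}
\end{maintheorem}

In contrast to the situation over $\mathbb F_q$, one cannot allow all representations, see Warning~\ref{warn:regular}.

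\subsection{Properties instead of structure}

For a braiding on a $2$-category, naturality is additional structure, and on an $(\infty,2)$-category it is an infinite tower of such structures. We avoid constructing this tower by means of two observations.

First, induction from the \emph{Levi} subgroup $\GL_m\times\GL_n$ is a \emph{symmetric} monoidal structure. All its coherences come from the direct sum of vector spaces. Since unipotent groups are contractible, invariance under $U$ is a property of a sheaf. Hence parabolic induction is a localization of Levi induction.

Second, two averaging functors compose to a single one provided that no pair of blocks is exchanged twice. This is exactly the behaviour of chains in Berger's complete graph operad \cite{Be}, which is a model of $\EE_2$ by finite posets.

\subsection{Outline of the construction and byproducts}

Section~\ref{sec:rep} sets up averaging and Levi induction. Section~\ref{sec:twist} turns the two observations into the \emph{Twisting Theorem}~\ref{thm:twist}, which does not involve geometry.

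\begin{byproduct}
An ordering system on a symmetric monoidal $(\infty,2)$-category defines a twisted tensor product with intertwiners. On any class of objects that is closed under this product and has invertible intertwiners, these extend to an $\EE_2$-monoidal structure.
\end{byproduct}

Section~\ref{sec:ind} exhibits parabolic induction as such a twisted product. Section~\ref{sec:inv} reduces invertibility to two computations for $\GL_2$ and proves the Main Theorem. In Section~\ref{sec:hecke} we specialize to flag varieties.

\begin{byproduct}
For every sheaf theory, the parabolic Hecke categories $D(P'\backslash\GL_n/P)$ are the morphism categories of an $\EE_2$-monoidal $(\infty,2)$-category. This includes coefficients in the sphere spectrum.
\end{byproduct}

\begin{byproduct}
Bounded complexes of singular Soergel bimodules of type A, in their enhancement by mixed Tate motives, form an $\EE_2$-monoidal $(\infty,2)$-category.
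\end{byproduct}

\subsection{Direct precursors of this work}

The braiding on complexes of ordinary Soergel bimodules over a $\mathbb Q$-algebra is due to \cite{LMRSW}, together with a uniqueness theorem. Liu \cite{Liu} extended it to connective complex oriented $\EE_\infty$-rings. The Main Theorem needs neither connectivity nor an orientation, and it includes partial flag varieties and nontrivial monodromy. It does not address the semistrictness questions of \cite{SW}. We do not compare our $\EE_2$-structure with that of \cite{LMRSW}, and we construct neither duals nor a framed $\EE_2$-structure.

\subsection{Related work}

Closest in spirit is the programme of G\"odicke, Ho and Stern \cite{GHS}. They announce lax $\EE_n$-analogues of Hall algebras, built from higher categories of spans, which recover the braiding of \cite{LMRSW} when linearized by graded sheaves. Our argument uses no higher spans and is independent of theirs.

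Several ingredients are classical. The description of parabolic induction by unipotent idempotents is standard for finite groups, see \cite{HL,JS}. The role of length-additive products in coherent braid group actions goes back to Deligne \cite{De}. The rank one computations of Section~\ref{sec:inv} are versions, for a general sheaf theory, of results known for $\mathcal D$-modules and $\ell$-adic sheaves \cite{BB,LY}. Modules over Hecke categories were studied as categorical representations by Ben-Zvi and Nadler \cite{BZN}. Finally, by Stenzel \cite{St}, the homotopy bicategory of $\bH$ is a braided monoidal bicategory in the classical sense.

\medskip
\noindent\textbf{Notation.}
From now on, \emph{category} means $\infty$-category and \emph{$2$-category} means $(\infty,2)$-category. A \emph{variety} is a separated scheme of finite type over a fixed field $k$. We write $\cV$ for the category of stable cocomplete categories and colimit-preserving functors, with Lurie's tensor product $\otimes$. It is presentable in a larger universe, to which we pass without comment. All module categories are taken in $\cV$.

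\section{Categorical representations (of type A)}\label{sec:rep}

\subsection{Sheaf theories}

\begin{definition}\label{def:sheaf}
A \emph{sheaf theory} is a lax symmetric monoidal functor $D$ from correspondences of varieties to presentable stable categories. It thus provides $\otimes$, $f^*\dashv f_*$ and $f_!\dashv f^!$, with base change and the projection formula. We require:
\begin{itemize}
\item[(S1)] If $f$ is proper, then $f_!\simeq f_*$. If $f$ is smooth, then $f^!\simeq\omega_f\otimes f^*$ compatibly with base change, where $\omega_f$ is the invertible Thom object of the relative tangent bundle.
\item[(S2)] For a closed embedding $i$ with open complement $j$, the sequence $j_!j^*\to\id\to i_!i^*$ is a cofibre sequence.
\item[(S3)] Pullback along $X\times\mathbb A^1\to X$ is fully faithful.
\end{itemize}
\end{definition}

These are the usual properties of motivic six functor formalisms \cite{Ay,CD}; see \cite{HM} for the formulation by correspondences. By (S2), isomorphisms are detected on open covers. Hence $p^*$ and $p^!$ are fully faithful for every \emph{affine bundle} $p$, by which we mean a Zariski locally trivial bundle of affine spaces.

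For an algebraic group $G$, let $A_G$ be the monoidal category $D(G)$ under $!$-convolution $*$, with unit $\delta$. We abbreviate $A_n=A_{\GL_n}$. If $f$ is a map of right $G$-varieties, then $f_!$ is a functor of right $A_G$-modules. If $f$ is smooth, then the lax linear structure on $f^!$ is strict by (S1), so $f_!\dashv f^!$ is an adjunction of modules. The same holds for bimodules.

For a smooth variety $X$ with a map $f\colon X\to G$, put $[X]=f_!\omega_X\in A_G$. Through the counits, $[X]$ is covariant in $X$, and affine bundles over $G$ induce isomorphisms. We have $[X]*[Y]\simeq[X\times Y]$, naturally in $X$ and $Y$.

\begin{lemma}\label{lem:monadic}
Let $H\subset G$ be a smooth closed subgroup such that $\pi\colon G\to H\backslash G$ is Zariski locally trivial. Then $\pi^!$ induces an equivalence of right $A_G$-modules
\[
D(H\backslash G)\simeq\LMod_{a_H}(A_G),
\]
where the algebra $a_H=\pi^!\pi_!\delta$ has underlying object $[H]$.
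\end{lemma}

\begin{proof}
The functor $\pi^!$ preserves colimits by (S1). It is conservative because $\pi$ has local sections. So it is monadic \cite[Theorem 4.7.3.5]{HA}. The monad is right $A_G$-linear and is therefore left convolution with its value at $\delta$. This value is $[H]$ by base change.
\end{proof}

\subsection{Unipotent averaging}

For a split unipotent subgroup $U\subset G$, put $e_U=[U]$. The inclusion of the identity element gives $\eta_U\colon\delta\to e_U$. An object $d$ of a right $A_G$-module $\cD$ is \emph{$U$-invariant} if $d*\eta_U$ is invertible. The invariant objects form a full subcategory $\cD^U$, which is closed under colimits.

\begin{lemma}\label{lem:av}
Let $U',U_1,U_2\subset U$ be split unipotent subgroups of $G$.
\begin{enumerate}
\item The maps $\eta_{U'}*e_U$ and $e_U*\eta_{U'}$ are invertible. In particular, $-*e_U$ is a localization of $\cD$ onto $\cD^U$.
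\item If multiplication $U_1\times U_2\to U$ is an isomorphism of varieties, then $\eta_U\simeq\eta_{U_1}*\eta_{U_2}$ and $\cD^U=\cD^{U_1}\cap\cD^{U_2}$.
\item If $L\subset G$ normalizes $U$, then $F*e_U\simeq e_U*F$ for $F\in A_L$. Hence $\cD^U$ is stable under $A_L$.
\item For such $L$ and $\pi\colon G\to U\backslash G$, the adjunction $\pi_!\dashv\pi^!$ is one of $(A_L,A_G)$-bimodules. Its counit is invertible and its unit is $\eta_U*-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Multiplication $U'\times U\to U$ is an affine bundle, and $\eta_{U'}*e_U$ is induced by a section of it. The other map is treated in the same way. The case $U'=U$ gives the localization.

(2) The first claim is clear from the definitions. It shows that an object invariant under $U_1$ and $U_2$ is invariant under $U$. The converse follows from (1).

(3) Both objects are obtained by $!$-pulling $F$ back along $L\ltimes U\to L$ and $!$-pushing forward to $G$.

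(4) The map $\pi$ is an $L\times G$-equivariant affine bundle. Its unit at $\delta$ is $\eta_U$ by Lemma~\ref{lem:monadic}, and this determines the unit by linearity.
\end{proof}

\subsection{The symmetric monoidal 2-category of Levi induction}\label{sec:levi}

Finite-dimensional vector spaces and their varieties of isomorphisms form a category enriched in varieties. It is symmetric monoidal under direct sum. Applying $D$ with its $!$-pushforwards gives a symmetric monoidal $\cV$-enriched category \cite{GH}.

We use the following form of Day convolution \cite{Hi}, \cite[Corollary 1.7]{He24}: enriched presheaves on a symmetric monoidal $\cV$-category form a presentably symmetric monoidal category under $\cV$, with tensor product extended from the representable presheaves. Such a category is itself a symmetric monoidal $\cV$-category \cite{He23}, and in particular a symmetric monoidal $2$-category.

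In our case a presheaf is a sequence of right $A_n$-modules, $n\in\mathbb N_0$. Let $(\Rep,\odot)$ be the symmetric monoidal $2$-category of presheaves concentrated in a single degree. Its objects of degree $n$ are the \emph{categorical representations} of $\GL_n$.

For a finite family $(\cC_i)_{i\in I}$ of degrees $n_i$, we will always write
\[
G=\GL\Big(\bigoplus_i k^{n_i}\Big),\qquad L=\prod_i\GL_{n_i},\qquad A_I=\bigotimes_iA_{n_i},\qquad \cC_I=\bigotimes_i\cC_i .
\]
There are monoidal functors $A_I\to A_L\to A_G$. We do not assume that the first is an equivalence. The tensor product of $\Rep$ is Levi induction:
\begin{equation}\label{eq:levi}
\bigodot_i\cC_i=\cC_I\otimes_{A_I}A_G,\qquad
\Hom\Big(\bigodot_i\cC_i,\cD\Big)=\Fun_{A_I}(\cC_I,\cD).
\end{equation}
The second formula holds if $\cD$ has degree $\sum n_i$; otherwise the morphism category is zero.

\section{A twisting theorem for symmetric monoidal 2-categories}\label{sec:twist}

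In this section $(\bS,\odot)$ is an arbitrary symmetric monoidal $2$-category.

\subsection{Ordering systems}

For a finite family of objects $X=(X_i)_{i\in I}$, put $M(X;Y)=\Hom(\bigodot_iX_i,Y)$. A map $I\to J$ with fibres $I_j$ gives a composition functor
\begin{equation}\label{eq:comp}
M\big((Y_j)_{j\in J};Z\big)\times\prod_{j\in J}M(X|_{I_j};Y_j)\longrightarrow M(X;Z).
\end{equation}
All orders below are total. An order $\sigma$ on $J$ and orders $\tau_j$ on the $I_j$ determine the lexicographic order $\sigma(\tau)$ on $I$. We say that $\sigma'$ lies \emph{between} $\sigma$ and $\sigma''$ if it agrees with them on every pair on which they agree with each other.

\begin{definition}\label{def:system}
An \emph{ordering system} consists of a reflective full subcategory $M_\sigma(X;Y)\subset M(X;Y)$ for all $X$, $Y$ and every order $\sigma$ on the index set of $X$. We call its objects \emph{$\sigma$-local} and denote the reflection by $\lambda_\sigma$. A morphism inverted by $\lambda_\sigma$ is a \emph{$\sigma$-equivalence}. The following properties are required.
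\begin{itemize}
\item[(T1)] If $|I|\le1$, then $M_\sigma=M$.
\item[(T2)] The functor \eqref{eq:comp} sends a $\sigma$-local object together with $\tau_j$-local objects to a $\sigma(\tau)$-local object. It sends a $\sigma$-equivalence together with $\tau_j$-equivalences to a $\sigma(\tau)$-equivalence.
\item[(T3)] If $\sigma'$ lies between $\sigma$ and $\sigma''$ and $\Phi$ is $\sigma$-local, then the unit $\Phi\to\lambda_{\sigma'}\Phi$ is a $\sigma''$-equivalence.
\item[(T4)] For all $X$ and $\sigma$ there exist an object $X_\sigma$ and $u_\sigma\in M_\sigma(X;X_\sigma)$, such that in the situation of \eqref{eq:comp} composition with the $u_{\tau_j}$ is an equivalence
\[
M_\sigma\big((X_{\tau_j})_{j\in J};Z\big)\xrightarrow{\ \sim\ }M_{\sigma(\tau)}(X;Z).
\]
\end{itemize}
\end{definition}

By (T4) with $|J|=1$, the object $X_\sigma$ corepresents $M_\sigma(X;-)$. We call it the \emph{twisted product}, and write $X_1\boxtimes\dots\boxtimes X_r$ for the standard order. By (T4), all twisted products are iterated binary or empty ones.

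\begin{definition}
The \emph{intertwiner} $R_{\sigma,\sigma'}\colon X_\sigma\to X_{\sigma'}$ is defined by $R_{\sigma,\sigma'}\circ u_\sigma\simeq\lambda_\sigma u_{\sigma'}$. For two objects we write $R_{X,Y}\colon X\boxtimes Y\to Y\boxtimes X$. We say that $X$ and $Y$ \emph{commute} if $R_{X,Y}$ and $R_{Y,X}$ are equivalences.
\end{definition}

By (T2), the functor $\lambda_\sigma\colon M_{\sigma'}(X;Z)\to M_\sigma(X;Z)$ corresponds to precomposition with $R_{\sigma,\sigma'}$.

\begin{lemma}\label{lem:pairs}
Suppose that $X_i$ and $X_j$ commute for all $i\ne j$.
\begin{enumerate}
\item All functors $\lambda_\sigma\colon M_{\sigma'}(X;Z)\to M_\sigma(X;Z)$ are equivalences.
\item If $I=I_1\sqcup I_2$ with orders $\tau_1,\tau_2$, then $X_{\tau_1}$ and $X_{\tau_2}$ commute.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Join $\sigma'$ to $\sigma$ by a shortest sequence of transpositions of neighbours. Each order in the sequence lies between $\sigma'$ and its successor. By (T3), our functor is the composite of the functors for the single transpositions.

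We may therefore assume $\sigma=\rho(\tau)$ and $\sigma'=\rho(\tau')$, where $I\to J$ collapses one pair and $\tau,\tau'$ are the two orders on that pair. Let $\Psi\in M_\rho(\dots,X_{\tau'},\dots;Z)$. By (T2), the map
\[
\Psi\circ u_{\tau'}\longrightarrow\Psi\circ\lambda_\tau u_{\tau'}\simeq(\Psi\circ R_{\tau,\tau'})\circ u_\tau
\]
is a $\sigma$-equivalence with $\sigma$-local target. So (T4) identifies our functor with precomposition by the equivalence $R_{\tau,\tau'}$ in one variable.

(2) For both orders $\rho$ on $\{1,2\}$, (T4) identifies $M_\rho(X_{\tau_1},X_{\tau_2};Z)$ with $M_{\rho(\tau)}(X;Z)$. By (T2), these identifications commute with the reflections. Now apply (1) and the Yoneda lemma.
\end{proof}

\subsection{The complete graph operad}

For a finite set $I$, let $\cK(I)$ be the set of pairs $(\sigma,\mu)$, where $\sigma$ is an order on $I$ and $\mu$ labels each two-element subset by $1$ or $2$. We declare $(\sigma,\mu)\le(\sigma',\mu')$ if for every pair $\{i,j\}$
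\[
\mu_{ij}<\mu'_{ij},\qquad\text{or}\qquad \mu_{ij}=\mu'_{ij}\text{ and $\sigma,\sigma'$ agree on }\{i,j\}.
\]
These posets form an operad, with $\cK(\emptyset)$ a point. Orders are composed lexicographically. A pair within one fibre keeps its inner label, and any other pair receives the label of its image. By Berger's theorem, the nerve of $\cK$ is equivalent to the little disks operad $\EE_2$; see \cite{Be}, and \cite{BM} for a detailed proof.

Along a chain in $\cK(I)$, the order of a pair changes only when its label increases, and this happens at most once. Hence
\begin{equation}\label{eq:chain}
(\sigma,\mu)\le(\sigma',\mu')\le(\sigma'',\mu'')\quad\Longrightarrow\quad\sigma'\text{ lies between $\sigma$ and $\sigma''$.}
\end{equation}

\subsection{The Twisting Theorem}

\begin{theorem}[Twisting Theorem]\label{thm:twist}
Let $\bS$ be a symmetric monoidal $2$-category with an ordering system. Let $\bB\subset\bS$ be a full sub-$2$-category that is closed under equivalences and twisted products, including the empty one. Suppose that any two objects of $\bB$ commute. Then $\bB$ has an $\EE_2$-monoidal structure with tensor product $\boxtimes$ and braiding $R$.
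\end{theorem}

\begin{proof}
\emph{Step 1: a strict model.}
The category of $2$-categories is presented by a combinatorial model category whose fibrant objects are categories enriched in quasi-categories \cite{Lu}, and diagrams in it can be rectified \cite[Proposition 1.3.4.25]{HA}. We may therefore present $\bS$ by a strict functor $\langle n\rangle\mapsto\bS_n$ from finite pointed sets to categories enriched in quasi-categories, whose Segal maps $\bS_n\to\bS_1^n$ are equivalences. For $X\in\bS_n$, $Y\in\bS_{n'}$ and $\alpha\colon\langle n\rangle\to\langle n'\rangle$, we then have
\[
\bS_{n'}(\alpha_*X,Y)\simeq\prod_{j=1}^{n'}M\big(X|_{\alpha^{-1}(j)};Y_j\big).
\]
The strictly associative composition $(\Psi,\Phi)\mapsto\Psi\circ\beta_*\Phi$ models \eqref{eq:comp}.

Put $\cK_\alpha=\prod_j\cK(\alpha^{-1}(j))$, and identify posets with their nerves. Let $\bK$ be the simplicial category with objects $\langle n\rangle$ and morphism spaces $\coprod_\alpha\cK_\alpha$. Applying $\Ex$ to morphism spaces and taking the coherent nerve gives a model $N(\Ex\bK)$ of the $\infty$-operad $\EE_2^\otimes$.

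\emph{Step 2: spaces of multimorphisms.}
Fix $m\ge0$, and let $X,Y$ have all their components in $\bB$. Put $F=\Fun(\Delta^m,\bS_{n'}(\alpha_*X,Y))$. An element $p\in\cK_\alpha$ orders each $\alpha^{-1}(j)$. Define $p$-local objects and $p$-equivalences in $F$ componentwise and pointwise on $\Delta^m$. The $p$-local objects form a reflective subcategory $F_p$, with reflection $\lambda_p$.

Consider the full subcategory of $F\times\cK_\alpha$ on the pairs $(\Phi,p)$ with $\Phi\in F_p$, and its projection to $\cK_\alpha$. Let $p\le p'$ and $\Phi\in F_p$. By \eqref{eq:chain} and (T3), the unit $\Phi\to\lambda_{p'}\Phi$ is a $p''$-equivalence for every $p''\ge p'$. It thus induces an equivalence on maps into each $p''$-local object. This says that $(\Phi,p)\to(\lambda_{p'}\Phi,p')$ is a cocartesian edge. So the projection is a cocartesian fibration, and an edge $(\Phi,p)\to(\Phi',p')$ is cocartesian exactly when $\Phi\to\Phi'$ is a $p'$-equivalence.

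Let $O_{m,\alpha}(X,Y)$ be the subcategory of cocartesian edges. Then
\begin{equation}\label{eq:kan}
O_{m,\alpha}(X,Y)\longrightarrow\cK_\alpha
\end{equation}
is a left fibration whose fibres are the cores of the $F_p$. Its transport maps are induced by the reflections, so they are equivalences by Lemma~\ref{lem:pairs}(1). Hence \eqref{eq:kan} is a Kan fibration \cite[Proposition 2.1.3.1]{HTT}.

\emph{Step 3: an $\EE_2$-monoidal category for each $m$.}
By (T1) and (T2), the simplicial sets $\coprod_\alpha O_{m,\alpha}(X,Y)$ contain the identities and are closed under composition. They are thus the morphism spaces of a simplicial category $\bO_m$ over $\bK$. Since $\Ex$ preserves finite limits and Kan fibrations,
\[
q_m\colon N(\Ex\bO_m)\longrightarrow N(\Ex\bK)
\]
is an inner fibration. Moreover, an edge is $q_m$-cocartesian if precomposition with it induces equivalences on all fibres of the maps \eqref{eq:kan}. Both facts follow from \cite[Proposition 2.4.1.10]{HTT}.

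Let $X$ and an edge $(\alpha,p)$ of the base be given, and let $\tau_j$ be the orders in $p$. By the Segal condition, we can choose $Y$ with components $X_{\tau_j}$ and $\Phi\colon\alpha_*X\to Y$ with components $u_{\tau_j}$, up to equivalence. Regard $\Phi$ as a constant diagram on $\Delta^m$. On fibres, precomposition with $(\Phi,p)$ is obtained by applying $\Map(\Delta^m,-)$ to a product of the equivalences in (T4). So $(\Phi,p)$ is $q_m$-cocartesian, and $q_m$ is a cocartesian fibration.

By (T1), the fibre of $q_m$ over $\langle1\rangle$ is the category $\bB^{(m)}$ with the objects of $\bB$ and mapping spaces $\Map(\Delta^m,\Hom(X,Y))$. The fibre over $\langle n\rangle$ is obtained from $\bS_n$ in the same way. For inert $\alpha$ we can take $\Phi$ to be the identity of $\alpha_*X$. Hence the Segal maps of $q_m$ are induced by those of $\bS$ and are equivalences. Thus $q_m$ is an $\EE_2$-monoidal structure on $\bB^{(m)}$.

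\emph{Step 4: assembling the $2$-category.}
The simplicial categories $\bO_m$ over $\bK$ are strictly functorial in $[m]\in\Delta^{\mathrm{op}}$. The transition functors preserve constant diagrams, and hence cocartesian edges. So $[m]\mapsto\bB^{(m)}$ is a simplicial $\EE_2$-monoidal category, and
\begin{equation}\label{eq:bisimp}
([l],[m])\longmapsto\Map\big(\Delta^l,\bB^{(m)}\big)
\end{equation}
is an $\EE_2$-algebra in bisimplicial spaces.

We claim that the equivalences in $\bB^{(m)}$ are the constant diagrams at equivalences of $\bB$. The vertices of an invertible diagram are certainly equivalences. Let $a\colon\phi\to\phi'$ be one of its edges, and $b\colon\psi\to\psi'$ the corresponding edge of the inverse. Their horizontal composite is invertible, and it equals both $(b\phi')\circ(\psi a)$ and $(\psi'a)\circ(b\phi)$. Since $\psi$ and $\psi'$ are equivalences, $a$ has a left and a right inverse. This proves the claim.

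All $\bB^{(m)}$ therefore have the same space of objects, and \eqref{eq:bisimp} is the complete $2$-fold Segal space of $\bB$. Complete $2$-fold Segal spaces form a full subcategory of bisimplicial spaces that is closed under products. So $\bB$ is an $\EE_2$-algebra in $2$-categories.

\emph{Step 5: tensor product and braiding.}
By Step 3, the operation $(\sigma,\mu)$ acts by $X\mapsto X_\sigma$. On morphisms it is determined by $(\phi\boxtimes\psi)\circ u\simeq u\circ(\phi,\psi)$. If $\sigma,\sigma'$ are the two orders on $\{1,2\}$, then the nerve of $\cK(\{1,2\})$ is a circle, and
\[
(\sigma',1)\le(\sigma,2)\ge(\sigma,1)
\]
is one half of it. Transport along this path in \eqref{eq:kan} is $\lambda_\sigma\colon M_{\sigma'}\to M_\sigma$, which is precomposition with $R_{\sigma,\sigma'}$. With the corresponding orientation of the circle, the braiding is $R$.
\end{proof}

\begin{remark}\label{rem:sub}
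One can also restrict the $1$-morphisms. Fix a labelled collection of objects of $\bB$, and replete full subcategories $M'_\sigma\subset M_\sigma$ for labelled sources and targets. Suppose that these contain the identities, are closed under composition, are mapped onto each other by the reflections, and satisfy (T4) with labelled $X_\sigma$. Then the labelled objects and the morphism categories $M'$ form an $\EE_2$-monoidal $2$-category. The proof is the same. As objects of $\bO_m$ one takes the $X\in\bS_n$ together with equivalences between their components and labelled objects, and one replaces $M_\sigma$ by $M'_\sigma$ in the definition of $O_{m,\alpha}$.
\end{remark}

\section{Parabolic induction as a twisted product}\label{sec:ind}

\subsection{The ordering system of unipotent invariants}

We return to $\Rep$ and the notation of Section~\ref{sec:levi}. For an order $\sigma$ on $I$, let
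\[
U_\sigma=1+\bigoplus_{i<_\sigma j}\Hom(k^{n_j},k^{n_i})\subset G.
\]
This subgroup is normalized by $L$. We write $e_\sigma$ and $\eta_\sigma$ for $e_{U_\sigma}$ and $\eta_{U_\sigma}$.

\begin{proposition}\label{prop:system}
For $X=(\cC_i)_{i\in I}$, let $M_\sigma(X;\cD)$ consist of the functors in \eqref{eq:levi} with values in $\cD^{U_\sigma}$. This is an ordering system on $\Rep$, with twisted products
\[
X_\sigma=\cC_I\otimes_{A_I}D(U_\sigma\backslash G).
\]
The intertwiner $R_{\sigma,\sigma'}$ is induced by the Radon transform $\pi_{\sigma'!}\pi_\sigma^!$, where $\pi_\sigma\colon G\to U_\sigma\backslash G$.
\end{proposition}

\begin{proof}
Tensoring the adjunction of Lemma~\ref{lem:av}(4) with $\cC_I$ gives an adjunction
\[
\ell_\sigma\colon\bigodot_i\cC_i\rightleftarrows X_\sigma\colon r_\sigma
\]
in $\Rep$ with invertible counit. So precomposition with $\ell_\sigma$ embeds $\Hom(X_\sigma,\cD)$ into $M(X;\cD)$ as a reflective subcategory, with reflection $\Phi\mapsto\Phi r_\sigma\ell_\sigma$. At $c\in\cC_I$, the unit of the reflection is
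\[
\Phi(c)*\eta_\sigma\colon\Phi(c)\longrightarrow\Phi(c)*e_\sigma .
\]
Hence the subcategory is $M_\sigma(X;\cD)$, and a transformation is a $\sigma$-equivalence if and only if the values of its cone are killed by $e_\sigma$. Both conditions can be tested on pure tensors. With $u_\sigma=\ell_\sigma$ we get $R_{\sigma,\sigma'}=\ell_{\sigma'}r_\sigma$, as claimed. It remains to check the axioms.

(T1) holds because $U_\sigma$ is trivial for $|I|\le1$.

For (T2), we use $U_{\sigma(\tau)}=U_\sigma\rtimes\prod_jU_{\tau_j}$. The value of a composite on a pure tensor has the form $d=\Psi((\Phi_j(c_j))_j)$. By linearity of $\Psi$,
\[
d*\eta_{\tau_j}\simeq\Psi(\dots,\Phi_j(c_j)*\eta_{\tau_j},\dots).
\]
If $\Psi$ and the $\Phi_j$ are local, then $d$ is invariant under $U_\sigma$ and all $U_{\tau_j}$, and so under $U_{\sigma(\tau)}$ by Lemma~\ref{lem:av}(2). For equivalences, we may vary one argument at a time. The values of the cone are then killed by $e_\sigma$ or by some $e_{\tau_j}$, and so by $e_{\sigma(\tau)}$ by Lemma~\ref{lem:av}(1).

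For (T3), let $\bar\sigma$ be the reverse of $\sigma$. Put $U_1=U_{\sigma'}\cap U_\sigma$ and $U_2=U_{\sigma'}\cap U_{\bar\sigma}$. Multiplication $U_1\times U_2\to U_{\sigma'}$ is an isomorphism, and $U_2\subset U_{\sigma''}$ because $\sigma'$ lies between $\sigma$ and $\sigma''$. For $d\in\cD^{U_\sigma}$, the map $d*\eta_{\sigma'}$ factors as
\[
d\longrightarrow d*e_{U_1}\longrightarrow d*e_{U_1}*e_{U_2}.
\]
The first map is invertible. The second becomes invertible after convolution with $e_{\sigma''}$, by Lemma~\ref{lem:av}(1).

For (T4), the morphism $\bigodot_j\ell_{\tau_j}$ again has a right adjoint with invertible counit. Precomposition with it identifies $M((X_{\tau_j})_j;\cD)$ with the full subcategory of $M(X;\cD)$ of functors whose values are invariant under all $U_{\tau_j}$. As a module category, $X_{\tau_j}$ is generated by the values of $u_{\tau_j}$. By Lemma~\ref{lem:av}(3), a functor $\Psi$ therefore has $U_\sigma$-invariant values if and only if $\Psi\circ(u_{\tau_j})_j$ does. Together with Lemma~\ref{lem:av}(2), this proves (T4).
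\end{proof}

\subsection{Flag varieties}

\begin{proposition}\label{prop:flags}
Let $\cC_i=D(P_i\backslash\GL_{n_i})$ for parabolic subgroups $P_i$. Put $H=\prod_iP_i$ and $P_\sigma=HU_\sigma$, and let $p_\sigma\colon H\backslash G\to P_\sigma\backslash G$ be the projection. Then
\[
X_\sigma\simeq D(P_\sigma\backslash G)\qquad\text{and}\qquad R_{\sigma,\sigma'}\simeq p_{\sigma'!}p_\sigma^! .
\]
The multimorphism $u_\sigma$ is the external product followed by pushforward along the closed embedding $H\backslash L\to P_\sigma\backslash G$.
\end{proposition}

\begin{proof}
The external product followed by pushforward along $H\backslash L\to H\backslash G$ is $A_I$-linear. It induces a functor $\phi\colon\bigodot_i\cC_i\to D(H\backslash G)$.

By Lemma~\ref{lem:monadic} and base change for module categories \cite[Theorems 4.8.4.6 and 4.8.5.16]{HA}, the source of $\phi$ is the category of left modules in $A_G$ over the external product of the $a_{P_i}$. The target is the category of left $a_H$-modules. The functor $\phi$ commutes with the free module functors from $A_G$. The resulting map of monads is the base change map for the cartesian square $L=G\times_{H\backslash G}(H\backslash L)$, and so is invertible. Thus $\phi$ is an equivalence.

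Since $p_\sigma$ is an affine bundle, $p_\sigma^!p_{\sigma!}$ is an $A_G$-linear localization of $D(H\backslash G)$. So is $r_\sigma\ell_\sigma$. Let $c$ be the skyscraper at the base point, which generates $D(H\backslash G)$ as a module. The group $U_\sigma$ maps isomorphically onto the fibre of $p_\sigma$ through this point. Hence both localizations have the unit $c*\eta_\sigma$ at $c$. The kernel of each is the submodule generated by the cone of this unit, so they agree. This identifies $\ell_\sigma$ with $p_{\sigma!}$, and all claims follow.
\end{proof}

\section{Invertibility of the intertwiners}\label{sec:inv}

\subsection{Monodromic representations}

Let $\one=D(\pt)$ be the trivial representation of $\GL_1$. By Lemma~\ref{lem:monadic}, it is the category of left modules over $a_{\GL_1}$.

A \emph{character} is an invertible object $\chi\in D(\Gm)$ with a coherently commutative multiplicative structure, that is, a morphism $\Gm\to\operatorname{Pic}D$ of presheaves of $\EE_\infty$-groups. Tensoring with $\det^*\chi$ defines monoidal automorphisms $t_\chi$ of all $A_n$. They are compatible with block sums and fix each $\eta_\sigma$. We put
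\[
a_\chi=t_\chi(a_{\GL_1}),\qquad \one_\chi=\LMod_{a_\chi}(A_1).
\]
The underlying object of $a_\chi$ is $\chi\otimes\omega_{\Gm}$.

\begin{definition}\label{def:monodromic}
A set $\Xi$ of characters is \emph{admissible} if it contains the trivial character and if, for distinct $\chi,\chi'\in\Xi$, the $!$-pushforward of $\chi^{-1}\otimes\chi'$ to the point vanishes.

The \emph{principal series} of $\GL_n$ are the representations $\one_{\chi_1}\boxtimes\dots\boxtimes\one_{\chi_n}$ with $\chi_i\in\Xi$. The \emph{monodromic} representations form the smallest class of $A_n$-modules that contains the principal series and is closed under colimits and under tensoring with objects of $\cV$.
\end{definition}

\begin{example}
The trivial character alone is admissible for every $D$. For \'etale sheaves over an algebraically closed field, with coefficients in a field, the set of Kummer sheaves is admissible.
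\end{example}

\subsection{Two computations in rank one}

In this subsection $G=\GL_2$, with diagonal torus $T$ and unitriangular subgroups $U$ and $U^-$.

\begin{proposition}\label{prop:equal}
For every character $\chi$, the representation $\one_\chi$ commutes with itself.
\end{proposition}

\begin{proof}
By transport along $t_\chi$, we may assume that $\chi$ is trivial. The variety $T\backslash G$ is the complement $j\colon O\to\PP^1\times\PP^1$ of the diagonal $\Delta$. Let $p,q\colon O\to\PP^1$ be the projections. By Proposition~\ref{prop:flags}, the intertwiner is $p_!q^!\simeq\omega_{\PP^1}\otimes p_!q^*$. So it suffices to invert the integral functor with kernel $j_!1$, where $1$ denotes the tensor unit.

Use coordinates $(x,y,z)$ on $(\PP^1)^3$ and consider the composite kernel
\[
K=\pr_{13!}\big(\pr_{12}^*j_!1\otimes\pr_{23}^*j_*1\big).
\]
First restrict to $V=\{x\ne z\}$. Let $\iota\colon W\to V\times\PP^1$ be the open subset $y\ne z$. The projection $w\colon W\to V$ is an affine bundle, and $y=x$ defines a section $s$ of $V\times\PP^1\to V$ that lies in $W$. By smooth base change, the second factor in $K$ restricts to $\iota_*1$. By (S2), the tensor product is the fibre of $\iota_*1\to s_!1$. Since $\pr_{13}$ is proper, $K|_V$ is the fibre of the restriction map $w_*1\to1$ along $s$. This map is left inverse to the isomorphism $1\to w_*1$. Hence $K|_V=0$.

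On the diagonal, base change gives
\[
\Delta^*K\simeq\pr_{1!}(j_!1\otimes j_*1)\simeq p_!1 .
\]
The line bundle $\mathcal O(1,1)$ is trivial on $O$. So the relative tangent bundle of $p$ is pulled back along $p$, and $\omega_p\simeq p^*\mathcal T$ with $\mathcal T$ invertible. As $p$ is an affine bundle, $p_!1\otimes\mathcal T\simeq p_!p^!1\simeq1$.

Thus $K\simeq\Delta_!\mathcal T^{-1}$, which is the kernel of an equivalence. The composite in the other order is the transposed kernel. So $j_!1$ defines an equivalence.
\end{proof}

\begin{proposition}\label{prop:distinct}
If $\chi,\chi'\in\Xi$ are distinct, then $\one_\chi$ and $\one_{\chi'}$ commute.
\end{proposition}

\begin{proof}
The composite of the two intertwiners is induced by the bimodule endofunctor $\pi_!\pi_-^!\pi_{-!}\pi^!$ of $D(U\backslash G)$, where $\pi$ and $\pi_-$ are the quotient maps for $U$ and $U^-$. By base change, $\pi_-^!\pi_{-!}\simeq b_!\pr^!$, where $b,\pr\colon U^-\times G\to G$ are multiplication and projection. These maps are $T\times G$-equivariant, with $T$ acting on $U^-$ by conjugation.

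Let $j$ now denote the inclusion of the invariant open subset $(U^-\setminus\{1\})\times G$. Its counit gives a map of bimodule functors
\[
N:=\pi_!b_!j_!j^!\pr^!\pi^!\longrightarrow\pi_!b_!\pr^!\pi^!.
\]
By (S1) and (S2), the underlying functor of its cone is tensoring with an invertible object of $D(\pt)$. So the cone is an equivalence of bimodules. We show that $N$ induces the zero functor on $\one_\chi\boxtimes\one_{\chi'}$.

Embed $D(U\backslash G)$ into $A_G$ by $\pi^!$. Then $N$ is left convolution with $e_U*[U^-\setminus\{1\}]*e_U$. Let $T'=\{\operatorname{diag}(z,z^{-1})\}$ and $s=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The identity
\[
\begin{pmatrix}1&0\\z&1\end{pmatrix}=
\begin{pmatrix}1&z^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}z^{-1}&0\\0&z\end{pmatrix}s
\begin{pmatrix}1&z^{-1}\\0&1\end{pmatrix}
\]
gives an isomorphism $U\times(U^-\setminus\{1\})\times U\cong T'\times U\times\{s\}\times U$ over $G$. Hence every value of $N$ has the form $[T']*K$.

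Let $a\in A_T$ be the external product of $a_\chi$ and $a_{\chi'}$. Then $\one_\chi\boxtimes\one_{\chi'}$ is the category of left $a$-modules in $D(U\backslash G)$. It is generated by free modules, and the functor induced by $N$ sends the free module on $K$ to the free module on $N(K)$. So it suffices to see that $a*[T']=0$. By multiplicativity of the characters, $a*[T']$ is, up to an invertible twist, the tensor product of $a$ with the $!$-pushforward of $\chi^{-1}\otimes\chi'$ to the point. This vanishes by admissibility.

The composite of the intertwiners is therefore an equivalence. Exchanging $\chi$ and $\chi'$ treats the other composite, so both intertwiners are equivalences.
\end{proof}

\subsection{Proof of the Main Theorem}

Let $\bH\subset\Rep$ be the full sub-$2$-category of monodromic representations. It contains the empty twisted product. By Propositions~\ref{prop:equal} and~\ref{prop:distinct} and Lemma~\ref{lem:pairs}(2), any two principal series commute. Their twisted product is again a principal series.

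By Proposition~\ref{prop:system}, both $\cC\boxtimes\cC'$ and $\cC'\boxtimes\cC$ are obtained by tensoring $\cC\otimes\cC'$ with fixed bimodules, and the intertwiners come from fixed bimodule functors. All of these therefore commute with colimits and with tensors by $\cV$ in each variable.

For fixed $\cC'$, consider the class of those $\cC$ of a given degree that commute with $\cC'$ and for which $\cC\boxtimes\cC'$ and $\cC'\boxtimes\cC$ are monodromic. This class is closed under colimits and tensors. If $\cC'$ is a principal series, it contains all principal series and hence all monodromic representations. The condition is symmetric in $\cC$ and $\cC'$, so the same argument now applies to any monodromic $\cC'$.

Thus $\bH$ satisfies the hypotheses of Theorem~\ref{thm:twist}. The descriptions of the tensor product and the braiding are those of Proposition~\ref{prop:system}. \qed

\begin{warning}\label{warn:regular}
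If $D(\pt)\ne0$, the regular representation $A_1$ does not commute with itself. Its intertwiner is the Radon transform $D(U^-\backslash\GL_2)\to D(U\backslash\GL_2)$. Points of $U\backslash\GL_2$ are given by the bottom row and the determinant. The skyscrapers at the distinct points $U^-$ and $U^-\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ are sent to $\omega_C$ and $\omega_{C'}$, where $C=\{(z,1)\}$ and $C'=\{(z,z+1)\}$ are closed lines in the locus $\det=1$.

These lines meet in one point, so adjunction gives $\Hom(1_C,\omega_{C'})\simeq\Hom(1_\pt,1_\pt)\ne0$. Here $1_C$ is a twist of $\omega_C$ by an invertible object of $D(\pt)$. There are no nonzero maps between twists of the two skyscrapers, so the intertwiner is not fully faithful.
\end{warning}

\section{Braiding on Hecke categories and singular Soergel bimodules}\label{sec:hecke}

For a composition $\mu$ of $n$, let $P_\mu\subset\GL_n$ be the standard parabolic and put $\cC_\mu=D(P_\mu\backslash\GL_n)$. By Lemma~\ref{lem:monadic}, a linear functor $\cC_\mu\to\cC_\nu$ is a right $a_{P_\mu}$-module in $\cC_\nu$, that is, a $P_\mu$-equivariant object. This gives the usual identification
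\[
\Hom(\cC_\mu,\cC_\nu)\simeq D(P_\nu\backslash\GL_n/P_\mu),
\]
under which composition is convolution. The non-equivariant object underlying a functor is its value on the skyscraper $c_\mu$ at the base point.

\begin{corollary}\label{cor:hecke}
For every sheaf theory $D$ there is an $\EE_2$-monoidal $2$-category whose objects are the compositions and whose nonzero morphism categories are the $D(P_\nu\backslash\GL_n/P_\mu)$. The tensor product concatenates compositions. The braiding $\cC_{\mu\nu}\to\cC_{\nu\mu}$ sends $c_{\mu\nu}$ to the $!$-extension of the dualizing sheaf of the Schubert cell of the block transposition.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:flags}, we have $\cC_\mu\boxtimes\cC_\nu\simeq\cC_{\mu\nu}$. In particular, $\mathcal F=\cC_{(1,\dots,1)}$ is a principal series.

We check that $\cC_\mu$ is monodromic. As in Lemma~\ref{lem:monadic}, the $!$-pullback $\cC_\mu\to\mathcal F$ is monadic, and its monad is an algebra $t$ in $E=\Hom(\mathcal F,\mathcal F)$. By \cite[Theorem 4.8.4.6]{HA}, $\cC_\mu\simeq\LMod_t(E)\otimes_E\mathcal F$. The bar construction presents this as a colimit of tensor multiples of $\mathcal F$. So the $\cC_\mu$ span a full $\EE_2$-monoidal sub-$2$-category of $\bH$.

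Finally, in the notation of Proposition~\ref{prop:flags}, $p_\sigma^!c_{\mu\nu}$ is the dualizing sheaf of the fibre $U_\sigma$. For the opposite order $\sigma'$, the map $p_{\sigma'}$ embeds this fibre as the stated cell.
\end{proof}

Now let $k=\overline{\mathbb F}_p$ and let $D$ be rational \'etale motives. We use the following results of Soergel, Virk and Wendt \cite[Introduction and Chapter III]{SVW}. The equivariant mixed Tate motives in $D(P_\nu\backslash\GL_n/P_\mu)$ are the objects whose stalks are mixed Tate. They are closed under convolution and include the $!$- and $*$-extensions of constant sheaves on orbits. Their homotopy category is equivalent, compatibly with convolution, to the bounded homotopy category of singular Soergel bimodules of type $(\nu,\mu)$. Under this equivalence, the $!$-extension from the cell of a simple reflection is the Rouquier complex.

\begin{corollary}\label{cor:soergel}
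There is an $\EE_2$-monoidal $2$-category whose objects are the compositions and whose morphism categories are stable, with homotopy categories the bounded homotopy categories of singular Soergel bimodules of type A over $\mathbb Q$. The tensor product concatenates compositions, and the braiding of $(1)$ with itself is the Rouquier complex up to shifts.
\end{corollary}

\begin{proof}
We apply Remark~\ref{rem:sub} to the objects $\cC_\mu$. Call a $\sigma$-local multimorphism \emph{Tate} if its value on the skyscrapers $c_\mu$ has mixed Tate stalks. Since $u_\sigma$ sends skyscrapers to the skyscraper, this means that the corresponding functor out of the twisted product is an equivariant mixed Tate motive. It also shows that (T4) holds for Tate multimorphisms.

Identities are Tate. By Proposition~\ref{prop:flags}, the value of $\phi\boxtimes\psi$ on the skyscraper is the extension by zero of the external product of the values of $\phi$ and $\psi$. So Tate functors are closed under $\boxtimes$. They are also closed under convolution. Hence Tate multimorphisms are closed under composition.

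Thom objects are Tate twists in this sheaf theory, so the braiding is Tate by Corollary~\ref{cor:hecke}. Its inverse is its right adjoint, a Tate twist of $p_{\sigma*}p_{\sigma'}^!$. This sends the skyscraper to a twisted $*$-extension from a Schubert cell, so it is Tate as well. By the proof of Lemma~\ref{lem:pairs}(1), the reflections therefore map the subcategories of Tate multimorphisms onto each other. All hypotheses of Remark~\ref{rem:sub} hold.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ay} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I, II}, Ast\'erisque 314, 315 (2007).

\bibitem{BB} A.~Beilinson and J.~Bernstein, \emph{A generalization of Casselman's submodule theorem}, in: Representation theory of reductive groups, Progr. Math. 40 (1983), 35--52.

\bibitem{BZN} D.~Ben-Zvi and D.~Nadler, \emph{The character theory of a complex group}, arXiv:0904.1247.

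\bibitem{Be} C.~Berger, \emph{Combinatorial models for real configuration spaces and $E_n$-operads}, Contemp. Math. 202 (1997), 37--52.

\bibitem{BM} A.~Beuckelmann and I.~Moerdijk, \emph{A small catalogue of $E_n$-operads}, arXiv:2212.03842.

\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{De} P.~Deligne, \emph{Action du groupe des tresses sur une cat\'egorie}, Invent. Math. 128 (1997), 159--175.

\bibitem{GH} D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015), 575--716.

\bibitem{GHS} J.~G\"odicke, Q.~P.~Ho and W.~H.~Stern, \emph{The $(\infty,\infty)$-category of spans}, arXiv:2608.29495.

\bibitem{He23} H.~Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. 417 (2023).

\bibitem{He24} H.~Heine, \emph{The higher algebra of weighted colimits}, arXiv:2406.08925.

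\bibitem{HM} C.~Heyer and L.~Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

\bibitem{Hi} V.~Hinich, \emph{Colimits in enriched $\infty$-categories and Day convolution}, arXiv:2101.09538.

\bibitem{HL} R.~B.~Howlett and G.~I.~Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra 165 (1994), 172--183.

\bibitem{JS} A.~Joyal and R.~Street, \emph{The category of representations of the general linear groups over a finite field}, J. Algebra 176 (1995), 908--946.

\bibitem{Liu} Y.~L.~Liu, \emph{Braiding on complex oriented Soergel bimodules}, arXiv:2407.04891.

\bibitem{LMRSW} Y.~L.~Liu, A.~Mazel-Gee, D.~Reutter, C.~Stroppel and P.~Wedrich, \emph{A braided monoidal $(\infty,2)$-category of Soergel bimodules}, arXiv:2401.02956.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

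\bibitem{Lu} J.~Lurie, \emph{$(\infty,2)$-categories and the Goodwillie calculus I}, arXiv:0905.0462.

\bibitem{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{LY} G.~Lusztig and Z.~Yun, \emph{Endoscopy for Hecke categories, character sheaves and representations}, Forum Math. Pi 8 (2020), e12.

\bibitem{SVW} W.~Soergel, R.~Virk and M.~Wendt, \emph{Equivariant motives and geometric representation theory}, arXiv:1809.05480.

\bibitem{St} R.~Stenzel, \emph{The higher algebra and geometry of monoidal bicategories}, arXiv:2602.14424.

\bibitem{SW} C.~Stroppel and P.~Wedrich, \emph{Braiding on type A Soergel bimodules: semistrictness and naturality}, arXiv:2412.20587.

\end{thebibliography}

\end{document}
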